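\documentclass[reqno,12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{cit}[theorem]{Citation}
\newtheorem*{maincover}{Theorem~\ref{thrm:cover}}
\newtheorem*{maininherit}{Corollary~\ref{cor:inherit}}
\newtheorem*{mainroever}{Theorem~\ref{thrm:roever}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\tree}{\mathcal{T}}
\newcommand{\Groupoid}{\mathscr{G}}
\newcommand{\brV}{\operatorname{br}\!V}
\DeclareMathOperator{\brAut}{brAut}
\DeclareMathOperator{\brGrig}{brGrig}
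\DeclareMathOperator{\F}{F}

\numberwithin{equation}{section}

\begin{document}

\title{Counting cells for braided R\"over--Nekrashevych groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of two theorems of Skipper and Zaremsky: braided R\"over--Nekrashevych groups inherit type $\F_n$ from their braided self-similar groups, and the braided R\"over group has type $\F_\infty$. Both are cases of one statement, in which the wreath recursion need not be injective. We find a classifying space inside a topological monoid, and count cells by factoring its points. No descending links and no complexes of arcs or disks are needed.
\end{abstract}

\maketitle
\thispagestyle{empty}

\section*{Introduction}

In this paper we give a new proof of the finiteness properties of the braided R\"over--Nekrashevych groups $\brV_d(G)$ of Skipper and Zaremsky \cite{SZ}. An element of such a group is a pair of finite $d$-ary trees joined by a braid, whose strands carry labels from a braided self-similar group $G$ (see Definitions~\ref{def:self_sim} and~\ref{def:group}). For $d=2$ and trivial $G$ this is the braided Thompson group $\brV$ of Brin \cite{Bri07} and Dehornoy \cite{Deh06}, and labels in a subgroup of the braid group $B_d$ were first considered by Aroca and Cumplido \cite{AC22}. The main example in \cite{SZ} is the braided R\"over group, whose labels come from a braided version $\brGrig$ of the Grigorchuk group.

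Recall that \emph{type $\F_n$} means having a classifying space with finitely many cells of dimension at most $n$, and \emph{type $\F_\infty$} means having type $\F_n$ for every $n$. We reprove both main results of \cite{SZ}, which are Theorems~3.1 and~4.1 in the arXiv version:

\begin{maininherit}
For every braided self-similar group $G\le\brAut(\tree_d)$ of type $\F_n$, the group $\brV_d(G)$ has type $\F_n$.
\end{maininherit}

\begin{mainroever}
The braided R\"over group $\brV_2(\brGrig)$ has type $\F_\infty$.
\end{mainroever}

The only earlier proofs of these results that we know are the original ones. They apply Brown's criterion \cite{Bro87} after estimating the connectivity of descending links, as was done for $\brV$ by Bux, Fluch, Marschler, Witzel and Zaremsky \cite{BFM16}, and for related groups in \cite{Thu17,Wit19,SW}. For the first result, the links are compared with a complex of disks in a surface, whose connectivity is a theorem of Skipper and Wu \cite{SW}. The second result does not follow from the first, because $\brGrig$ is not finitely presented. It is proved using another contractible complex, modeled on work of Belk and Matucci \cite{BM16}, and another complex of disks.

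Here one argument gives both results. We allow $G$ to be replaced by an \emph{eventually faithful cover}, which is a group with a wreath recursion that maps onto $G$ in such a way that iterating the recursion kills each element of the kernel (see Definition~\ref{def:cover}).

\begin{maincover}
If a braided self-similar group $G\le\brAut(\tree_d)$ has an eventually faithful cover of type $\F_n$, then $\brV_d(G)$ has type $\F_n$.
\end{maincover}

Every $G$ covers itself, and $\brGrig$ is covered by $\Z*\Z^2$. To prove Theorem~\ref{thrm:cover}, we write down a large complex $X$, one component of which is a classifying space for $\brV_d(G)$. Placing braids side by side makes $X$ a monoid. Its points factor uniquely into indecomposable ``atoms'' separated by points of a subcomplex $A$ that involves no braids or labels. Up to homotopy, $A$ has finitely many cells in each dimension, and atoms with $m$ strands only contribute cells of dimension at least $\max(1,m-1)$. So in each dimension only finitely many patterns of factorization matter. Apart from standard homotopy theory, the one theorem we import is that configuration spaces of the plane are classifying spaces for braid groups.

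Most of the ingredients have a history. When the cover is $G$ itself, our classifying space is a form of the Borel construction on the Stein--Farley complex \cite{Ste92,Far03,SZ}. The complex $A$ is the Squier complex of $\langle x\mid x=x^d\rangle$ \cite{GS97}. Its collapse goes back to Brown and Geoghegan \cite{BG84} (see also \cite{Ste92}), and its multiplication was used by Brown in \cite{Bro06}. Lemma~\ref{lem:one_cell} is a consequence of the stratification of configuration space by Fox and Neuwirth \cite{FoN62}, and building a monoid from its indecomposables is the point of view of cellular $E_1$-algebras \cite{GKRW}. Covers of self-similar groups are studied in \cite{BGH13}. Unbraided Thompson groups for non-injective recursions appear in \cite{WWZZ}, where finiteness properties are proved after passing to an injective quotient. What we believe to be new is the factorization of $X$ over $A$, which replaces the analysis of descending links, and the observation that it does not require an injective recursion.

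There are four sections. Section~\ref{sec:cloning} defines the groups and their covers. In Section~\ref{sec:space} we construct $X$, and in Section~\ref{sec:fin_props} we count cells and prove Theorem~\ref{thrm:cover}. Section~\ref{sec:roever} applies it to the braided R\"over group.

\section{Cloning labeled braids}\label{sec:cloning}

Fix $d\ge2$. For a group $H$ and $m\ge0$, write $H_m=B_m\wr H=B_m\ltimes H^m$, where $B_m$ is the braid group on $m$ strands. An element of $H_m$ is a braid with each strand labeled by an element of $H$. The product $gg'$ is $g$ stacked on top of $g'$, with labels multiplied along strands. The $k$th strand of $g$ is the one with bottom position $k$, and its top position is denoted $g(k)$.

Juxtaposition $(g,g')\mapsto g\oplus g'$ embeds $H_i\times H_{m-i}$ in $H_m$. If $I\subseteq\{1,\dots,m-1\}$ cuts $\{1,\dots,m\}$ into intervals of sizes $m_1,\dots,m_\ell$, then
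\begin{equation}\label{eq:split}
\bigcap_{i\in I}(H_i\times H_{m-i})=H_{m_1}\times\cdots\times H_{m_\ell}.
\end{equation}
Indeed, if $g\oplus g'=h\oplus h'$ and $h$ has more strands than $g$, then deleting the strands of $h'$ shows that $h$ has the form $g\oplus g''$.

\subsection{Recursions and covers}

\begin{definition}[Recursion, cloning]
A \emph{recursion} on $H$ is any homomorphism $\psi\colon H\to H_d$. To \emph{clone} a strand with label $h$, replace it by a cable of $d$ parallel, trivially labeled strands, and insert the labeled braid $\psi(h)$ into the cable. Write $\kappa_k(g)\in H_{m+d-1}$ for the result of cloning the $k$th strand of $g\in H_m$.
\end{definition}

Inserted braids slide along cables and $\psi$ is a homomorphism, so
\begin{equation}\label{eq:clone}
\kappa_k(gg')=\kappa_{g'(k)}(g)\,\kappa_k(g').
\end{equation}
Different strands can be cloned in either order, with the same result. If $\psi$ is injective then so is $\kappa_k$: deleting the strands outside the cable recovers $\psi(h)$, and deleting all but one strand of the cable recovers the braid and the other labels. The terminology comes from the cloning systems of Witzel and Zaremsky \cite{WZ18}.

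\begin{definition}[Braided self-similar]\label{def:self_sim}
Let $\brAut(\tree_d)$ be the projective limit of the groups $B_d$, $B_d\wr B_d$, $B_d\wr(B_d\wr B_d),\dots$. The canonical isomorphism $\brAut(\tree_d)\to B_d\wr\brAut(\tree_d)$ is a recursion. A subgroup $G$ is \emph{braided self-similar} if this restricts to a recursion $G\to G_d$, which is then injective.
\end{definition}

\begin{definition}[Eventually faithful cover]\label{def:cover}
An \emph{eventually faithful cover} of a braided self-similar group $G$ is a group $H$ with a recursion, together with an epimorphism $q\colon H\to G$ commuting with the recursions, such that each $h\in\ker q\le H_1$ becomes trivial after finitely many rounds of cloning all strands.
\end{definition}

We also write $q$ for the induced epimorphisms $H_m\to G_m$. They commute with cloning.

\subsection{Braided R\"over--Nekrashevych groups}

Let $G$ be braided self-similar. From now on trees and forests are finite, rooted, planar and $d$-ary. Consider triples $(F_-,g,F_+)$, where $g\in G_m$ and $F_\pm$ are forests with $m\ge1$ leaves. An \emph{expansion} replaces $g$ by $\kappa_k(g)$ and adds carets to leaf $k$ of $F_+$ and leaf $g(k)$ of $F_-$. The classes $[F_-,g,F_+]$ of triples modulo expansion form a groupoid $\Groupoid$, with product $[F_-,g,F][F,g',F_+]=[F_-,gg',F_+]$. The roots of $F_-$ are called \emph{heads} and those of $F_+$ are called \emph{feet}.

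\begin{definition}[Braided R\"over--Nekrashevych group]\label{def:group}
The group $\brV_d(G)$ consists of the elements of $\Groupoid$ with one head and one foot.
\end{definition}

Writing $1$ for trivial forests, we abbreviate $[F,1,1]$ to $F$ and $[1,g,1]$ to $g$. Thus $[F_-,g,F_+]=F_-gF_+^{-1}$, and forests multiply by grafting. If $\lambda_k$ is a forest whose only caret is on its $k$th root, then the expansion rule reads
\begin{equation}\label{eq:slide}
g\lambda_k=\lambda_{g(k)}\kappa_k(g).
\end{equation}
By iterating this, any product $gF$ can be rewritten as $F'g'$, where tree $g(k)$ of $F'$ is non-trivial if and only if tree $k$ of $F$ is. Such expressions are unique:
\begin{equation}\label{eq:unique}
Fg=F'g'\quad\Longrightarrow\quad F=F'\text{ and }g=g'.
\end{equation}
To see this, note that expansions commute, so $(F,g,1)$ and $(F',g',1)$ have a common iterated expansion. Since cloning is injective for $G$, there is only one way to undo the expansion at each caret of its right-hand forest.

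\section{Building a classifying space}\label{sec:space}

In this section and the next, $q\colon H\to G$ is an eventually faithful cover. For a group $K$, let $\B K$ be its bar construction, the classifying space whose $j$-simplices are tuples $[g_1|\cdots|g_j]$ of elements of $K$. Subgroups of $K$ give subcomplexes of $\B K$. We have $\B K\times\B K'=\B(K\times K')$, and under this identification a product of open simplices is a finite union of open simplices. Products of CW complexes always carry the CW topology.

\textbf{Clocks:} Picture a simplex $[g_1|\cdots|g_j]$ of $\B H_m$ as a stack of $j$ labeled braids, with $g_i$ lying between \emph{levels} $i-1$ and $i$. There are $m$ strands passing through the stack, and the face and degeneracy maps induce bijections on strands. Give each strand a coordinate in $[0,1]$, called its \emph{clock}. This defines a bundle $C_m\to\B H_m$ with fiber $[0,1]^m$. A clock is \emph{running} if its value lies in $(0,1)$.

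\textbf{A complex:} Let $X$ be the quotient of $\coprod_{m\ge0}C_m$ by the following rule:
\begin{quote}
\emph{A strand whose clock reads $1$ may be cloned, in every layer of the stack, with the clocks of the $d$ new strands set to $0$.}
\end{quote}
The barycentric coordinates in the simplex and the other clocks are unchanged. By \eqref{eq:clone} the rule respects faces and degeneracies. The order of cloning does not matter, so each point of $X$ has a unique representative with all clocks less than $1$. When we speak of the strands or clocks of a point, we mean those of this representative. Thus $X$ is a CW complex with one open cell $\sigma\times(0,1)^E$ for each non-degenerate open simplex $\sigma$ of some $\B H_m$ and each set $E$ of its strands. The clocks in $E$ are running and the others read $0$.

\textbf{A multiplication:} The embeddings $\B H_m\times\B H_{m'}\to\B H_{m+m'}$ given by juxtaposition lift to embeddings $C_m\times C_{m'}\to C_{m+m'}$, in which every strand keeps its clock. These are associative and commute with cloning, so $X$ is a topological monoid, whose identity is the point $C_0$.

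The next result is analogous to the fact that the mapping torus of a self-map of an aspherical complex is aspherical, whether or not the map is injective on $\pi_1$.

\begin{proposition}\label{prop:aspherical}
One component of $X$ is a classifying space for $\brV_d(G)$.
\end{proposition}

\begin{proof}
\textbf{A covering space:} A \emph{marking} of a simplex $[g_1|\cdots|g_j]$ of $\B H_m$ assigns to its levels elements $\tau_0,\dots,\tau_j\in\Groupoid$, each with one head and $m$ feet, such that $\tau_i=\tau_{i-1}q(g_i)$. When cloning a strand of a marked simplex, replace $\tau_i$ by $\tau_i\lambda_{k_i}$, where $k_i$ is the position of the strand at level $i$. Since $g_i(k_i)=k_{i-1}$, the result is again a marking by \eqref{eq:slide}, and the order of cloning still does not matter. So we can repeat the construction of $X$ with marked simplices, and get a CW complex $\widetilde X$.

A simplex has a marking exactly when $m\in\{1,d,2d-1,\dots\}$, and then $\brV_d(G)$ permutes its markings simply transitively by left multiplication. Hence $\brV_d(G)$ permutes the cells of $\widetilde X$ freely, and the quotient is a union of components of $X$. It remains to prove that $\widetilde X$ is contractible.

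\textbf{An exhaustion:} Let $T_r$ be the complete tree of depth $r$, which has $d^r$ leaves. Call an element $\tau\in\Groupoid$ with one head \emph{$r$-small} if
\[
\tau^{-1}T_r=Fg
\]
for some forest $F$ and some $g\in G_{d^r}$. The forest $F$ is unique by \eqref{eq:unique}. Call foot $k$ of $\tau$ \emph{active} if tree $k$ of $F$ is non-trivial. By \eqref{eq:slide}, if one level of a marked simplex is $r$-small then all are, and a strand that is active at one level is active at all levels. If foot $k$ is active then $F=\lambda_kF'$ for a forest $F'$, so cloning an active strand preserves $r$-smallness and leaves the other active strands active. Therefore the cells with $r$-small markings, all of whose running clocks are on active strands, form a subcomplex $Y_r$ of $\widetilde X$.

Again by \eqref{eq:slide}, an element $TgF^{-1}$ is $r$-small as soon as $T_r$ contains the tree $T$, and an $r$-small element is $(r+1)$-small with all feet active. So $\widetilde X$ is the increasing union of the $Y_r$.

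\textbf{Running the clocks:} Let $Y_r^m\subseteq Y_r$ be the subcomplex of points with at least $m$ strands. If $m<d^r$, then every $r$-small simplex with $m$ strands has an active strand. The active clocks therefore form a bundle of cubes of positive dimension over these simplices, and $Y_r^m$ is obtained from $Y_r^{m+1}$ by attaching this bundle along the faces where some clock reads $1$. Advancing all active clocks at the same speed, until one of them reads $1$, is a deformation retraction of $Y_r^m$ onto $Y_r^{m+1}$.

Hence $Y_r$ deformation retracts onto $Y_r^{d^r}$. This consists of the simplices of $\B H_{d^r}$ marked by elements of $T_rG_{d^r}$, with all clocks at $0$. By \eqref{eq:unique} and the surjectivity of $q$, it is the connected covering space of $\B H_{d^r}$ corresponding to the kernel $(\ker q)^{d^r}$ of $H_{d^r}\to G_{d^r}$. In particular $Y_r$ is connected and aspherical.

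\textbf{Killing loops:} Each element of $\pi_1(Y_r)$ is thus represented by an edge $[h]$, with $h\in(\ker q)^{d^r}$ and both ends marked $T_r$. Moving all clocks from $0$ to $1$ is a free homotopy in $Y_{r+1}$ from this loop to the loop $[h']$ marked $T_{r+1}$, where $h'$ is obtained from $h$ by cloning all strands. By Definition~\ref{def:cover}, finitely many repetitions give a constant loop. So all homotopy groups of $\widetilde X=\bigcup_rY_r$ vanish.
\end{proof}

\section{Finiteness properties}\label{sec:fin_props}

Our goal in this section is the following.

\begin{theorem}\label{thrm:cover}
If a braided self-similar group $G\le\brAut(\tree_d)$ has an eventually faithful cover of type $\F_n$, then $\brV_d(G)$ has type $\F_n$.
\end{theorem}

Taking the cover to be the identity map of $G$ gives:

\begin{corollary}\label{cor:inherit}
For every braided self-similar group $G\le\brAut(\tree_d)$ of type $\F_n$, the group $\brV_d(G)$ has type $\F_n$. \qed
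\end{corollary}

\subsection{Counting cells}

We keep track of cells using power series.

\begin{definition}[Count]
A series $\sum_jc_jt^j$ with $c_j\in\{0,1,\dots,\infty\}$ \emph{counts} a CW pair $(K,L)$ if $(K,L)$ is homotopy equivalent, as a pair, to a CW pair $(K',L')$ with exactly $c_j$ cells of dimension $j$ outside $L'$. It counts $K$ if it counts $(K,\emptyset)$.
\end{definition}

Counts add under disjoint unions, and multiply (with $0\cdot\infty=0$) under the product of pairs
\[
(K_1,L_1)\times(K_2,L_2)=(K_1\times K_2,\ L_1\times K_2\cup K_1\times L_2).
\]
They also add along filtrations. This is the usual rebuilding argument, which rests on the gluing lemma.

\begin{cit}[Gluing lemma; see {\cite[Section~4.1]{Geo08}}]\label{cit:glue}
Let $(K,L)$ be a CW pair and $\varphi\colon L\to Y$ a map to a CW complex. Up to homotopy equivalence rel $Y$, the space $Y\cup_\varphi K$ depends only on the homotopy class of $\varphi$. A map between two such diagrams $K\supseteq L\to Y$ that is a homotopy equivalence on all three spaces induces a homotopy equivalence of adjunction spaces.
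\end{cit}

\begin{lemma}\label{lem:add}
Let a CW complex $W$ be the union of subcomplexes $W_{-1}\subseteq W_0\subseteq\cdots$, where $W_s=W_{s-1}\cup_{\varphi_s}K_s$ for a CW pair $(K_s,L_s)$ and a map $\varphi_s\colon L_s\to W_{s-1}$. If $f_s$ counts $(K_s,L_s)$, then $\sum_sf_s$ counts $(W,W_{-1})$.
\end{lemma}

\begin{proof}
Start with the identity of $W_{-1}$, and suppose it has been extended to a homotopy equivalence $e\colon W_{s-1}\to W'_{s-1}$. Take an equivalence $u\colon(K_s,L_s)\to(K',L')$ to a pair whose cells are given by $f_s$, and a cellular map $\varphi'\colon L'\to W'_{s-1}$ with $\varphi'u|_{L_s}\simeq e\varphi_s$. By Citation~\ref{cit:glue}, $e$ extends to a homotopy equivalence from $W_s$ to $W'_s=W'_{s-1}\cup_{\varphi'}K'$. The union of these maps is a weak equivalence of CW complexes fixing $W_{-1}$, hence a homotopy equivalence rel $W_{-1}$.
\end{proof}

Fix a classifying space for $H$ with one vertex, and let $f_H=1+c_1t+c_2t^2+\cdots$ record its numbers of cells. Then $f_H$ counts $\B H$, and $f_H-1$ counts $\B H$ relative to its vertex.

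\subsection{The unbraided part}

Let $A\subseteq X$ be the union of the cells $\sigma\times(0,1)^E$ for which $\sigma$ is a vertex. This is a subcomplex and a submonoid. Its cells are cubes, indexed by words in two letters: $x$ for a clock at $0$, and $y$ for a running clock. The facets of a word are obtained by replacing one $y$ by $x$ or by $x^d$.

\begin{lemma}\label{lem:A}
The series $f_A=\sum_{j\ge0}d(d-1)^jt^j$ counts $A$.
\end{lemma}

\begin{proof}
Call $x^iy$ a \emph{block} if $0<i<d$. Given a word, let $u$ be its longest prefix (possibly empty) that is a product of blocks. The word then has exactly one of the forms
\[
ux^i\quad(0\le i<d),\qquad uyv,\qquad ux^dv.
\]
Pair $uyv$ with $ux^dv$, and leave the words $ux^i$ unpaired, taking $v$ to be empty for them. Give $x$ weight $1$ and $y$ weight $d$. List the pairs and the unpaired words in lexicographic order of
\[
(\text{total weight},\ \text{number of blocks in }u,\ \text{number of $y$'s in }v),
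\]
breaking ties arbitrarily. There are finitely many words of each weight, so the list is a sequence.

Replacing a $y$ by $x$ lowers the first entry. Replacing a $y$ in $u$ by $x^d$ preserves the first entry and lowers the second. Replacing a $y$ in $v$ by $x^d$ preserves the first two and lowers the third. So all facets of a word come earlier in the list, except for the single facet $ux^dv$ of $uyv$. Adding a pair therefore attaches a cube along all of its facets but one. The cube deformation retracts onto the union of these facets, so this step is counted by $0$. Exactly $d(d-1)^j$ unpaired words have dimension $j$, and Lemma~\ref{lem:add} applies.
\end{proof}

\subsection{Atoms}

For $m\ge2$ let
\[
D_m(H)=\bigcup_{0<i<m}\B(H_i\times H_{m-i})\subseteq\B H_m,
\]
and let $D_1(H)$ be the vertex of $\B H$. When the group of labels is trivial we just write $D_m\subseteq\B B_m$.

\begin{definition}[Atom]
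A point of $X$ with $m\ge1$ strands is an \emph{atom} if its underlying point of $\B H_m$ lies outside $D_m(H)$.
\end{definition}

\begin{lemma}\label{lem:factor}
Every point of $X$ is uniquely a product $a_0z_1a_1\cdots z_\ell a_\ell$, where $\ell\ge0$, the $a_i$ lie in $A$, and the $z_i$ are atoms.
\end{lemma}

\begin{proof}
A point with $m$ strands can be cut into two factors after position $i$ exactly when it lies over $\B(H_i\times H_{m-i})$, and the factors are then unique. By \eqref{eq:split}, all possible cuts can be made at once, and the resulting factors admit no further cuts. So each point is uniquely a product of points that have at least one strand and admit no cut. Each of these is either an atom or a one-strand point of $A$, and not both. Now collect consecutive factors of the second kind.
\end{proof}

The next lemma is the reason that atoms with many strands do not matter in low dimensions. Its proof uses one classical fact.

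\begin{cit}[{\cite{FaN62,FoN62}}]\label{cit:conf}
The $2m$-manifold $M_m$ of $m$-element subsets of $\C$, based at $\{1,\dots,m\}$, is connected and aspherical with fundamental group $B_m$.
\end{cit}

\begin{lemma}\label{lem:one_cell}
For $m\ge2$, the inclusion of $D_m$ extends to a homotopy equivalence $D_m^+\to\B B_m$, where the CW complex $D_m^+$ is obtained from $D_m$ by attaching one $(m-1)$-cell.
\end{lemma}

\begin{proof}
For $0<i<m$, let $U_i\subseteq M_m$ be the open set of configurations for which some vertical line has $i$ points on its left and $m-i$ on its right. Let $U=\bigcup_iU_i$. The complement of $U$ consists of the configurations lying on a single vertical line. It is a closed submanifold diffeomorphic to $\R^{m+1}$, so it has a tubular neighborhood $\R^{m+1}\times\R^{m-1}$, which meets $U$ in $\R^{m+1}\times(\R^{m-1}\setminus\{0\})$. Thus, up to homotopy, $M_m$ is obtained from $U$ by attaching one normal disk, of dimension $m-1$. It now suffices to find a homotopy equivalence $\B B_m\to M_m$ that restricts to a homotopy equivalence $D_m\to U$.

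For $I\subseteq\{1,\dots,m-1\}$, put $U_I=\bigcap_{i\in I}U_i$ and $B_I=\bigcap_{i\in I}(B_i\times B_{m-i})$, with $U_\emptyset=M_m$ and $B_\emptyset=B_m$. A configuration in $U_I$ consists of groups of $m_1,\dots,m_\ell$ points separated by horizontal gaps. Translating the groups so that each gap $\gamma>0$ becomes $\log\gamma\in\R$ identifies $U_I$ with $M_{m_1}\times\cdots\times M_{m_\ell}$. By Citation~\ref{cit:conf} and \eqref{eq:split}, $U_I$ is therefore aspherical with fundamental group $B_I\le B_m$.

Define $\B B_m\to M_m$ one simplex at a time, sending a simplex into $U_I$ for the largest $I$ such that it lies in $\B B_I$. An edge goes to a loop representing its braid, and asphericity of $U_I$ lets us extend over the higher simplices. Every restriction $\B B_I\to U_I$ is then a homotopy equivalence. A finite union of subcomplexes, or of open subsets of a manifold, is the homotopy colimit of their intersections \cite[Section~4.G]{Hat02}, so $D_m\to U$ is a homotopy equivalence too.
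\end{proof}

For $m\ge1$ and $0\le p\le m$, let $Q_{m,p}$ be the bundle over $\B H_m$ whose fiber is the disjoint union of the cubes $[0,1]^E$, over all sets $E$ of $p$ strands. Let $\partial Q_{m,p}$ consist of the points that lie over $D_m(H)$ or in the boundary of their cube. Setting the clocks outside $E$ to $0$ defines a map $Q_{m,p}\to X$. It takes $Q_{m,p}\setminus\partial Q_{m,p}$ bijectively onto the set of atoms with $m$ strands and $p$ running clocks.

\begin{lemma}\label{lem:Q}
The pair $(Q_{m,p},\partial Q_{m,p})$ is counted by $t^p(f_H-1)$ if $m=1$, and by $\binom mp t^{m-1+p}f_H^m$ if $m\ge2$.
\end{lemma}

\begin{proof}
For $m=1$ the pair is $(\B H,D_1(H))\times([0,1]^p,\partial[0,1]^p)$. Now let $m\ge2$. A $j$-simplex of $\B H_m$ is the same as a $j$-simplex of $\B B_m$ together with a $j$-simplex of $\B H$ for each strand, namely the labels read along that strand. So $Q_{m,p}$ is a bundle over $\B B_m$ with fiber pair
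\[
(\Phi,\partial\Phi)=(\B H)^m\times\coprod_{|E|=p}([0,1]^E,\partial[0,1]^E),
\]
whose monodromy permutes the strands. This pair is counted by $\binom mp t^pf_H^m$. The subspace $\partial Q_{m,p}$ is the union of the subbundle with fiber $\partial\Phi$ and the part of $Q_{m,p}$ over $D_m$.

The map $D_m^+\to\B B_m$ of Lemma~\ref{lem:one_cell} is a homotopy equivalence rel $D_m$, so pulling back along it does not change the homotopy type of $(Q_{m,p},\partial Q_{m,p})$. A bundle over a disk is trivial, so after pulling back, the total space is obtained from the subspace by attaching $(\mathbb D^{m-1},\partial\mathbb D^{m-1})\times(\Phi,\partial\Phi)$. Now apply Lemma~\ref{lem:add}.
\end{proof}

Summing these counts over all $m$ and $p$ gives the series
\begin{equation}\label{eq:fQ}
f_Q=(1+t)(f_H-1)+\sum_{m\ge2}t^{m-1}(1+t)^mf_H^m.
\end{equation}

\subsection{Assembling the pieces}

It remains to attach the products from Lemma~\ref{lem:factor} in a suitable order.

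\begin{proposition}\label{prop:count}
The series $\sum_{\ell\ge0}f_A^{\ell+1}f_Q^{\ell}$ counts $X$.
\end{proposition}

\begin{proof}
Define the \emph{size} of an atom with $m$ strands and $p$ running clocks to be
\[
\nu(m,p)=2m-1+2dp,
\]
and the size of any point of $X$ to be the sum of the sizes of its atoms. Size is additive under multiplication. A point with $m\ge1$ strands and $p$ running clocks that is not an atom has size less than $\nu(m,p)$, since either it has at least two atoms or some strand lies in no atom. Moving a running clock to $0$ lowers $\nu$ by $2d$, and moving it to $1$, which clones its strand, lowers $\nu$ by $2d-2(d-1)=2$. Hence $\partial Q_{m,p}$ maps to points of size less than $\nu(m,p)$.

For each sequence $(m_1,p_1),\dots,(m_\ell,p_\ell)$ with $\ell\ge0$, form the pair
\[
(P,\partial P)=A\times(Q_{m_1,p_1},\partial Q_{m_1,p_1})\times A\times\cdots\times(Q_{m_\ell,p_\ell},\partial Q_{m_\ell,p_\ell})\times A,
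\]
and call $s=\sum_i\nu(m_i,p_i)$ its size. Multiplication gives a map $P\to X$, which sends $\partial P$ to points of size less than $s$. By Lemma~\ref{lem:factor}, the disjoint union of the sets $P\setminus\partial P$ of size $s$ maps bijectively onto the set of points of size $s$. Each open cell of $P\setminus\partial P$ is a product of open simplices and open cubes, and maps onto a finite union of open cells of $X$.

It follows that the points of size at most $s$ form a subcomplex $X_s$, and that $X_s$ is obtained from $X_{s-1}$ by attaching each $P$ of size $s$ along $\partial P$. (The topologies agree because the closure of each new cell lies in the image of a closed cell of some $P$, which is compact.) Here $X_{-1}=\emptyset$. By Lemmas~\ref{lem:A} and~\ref{lem:Q}, the counts of the pairs $(P,\partial P)$ with a given $\ell$ add up to $f_A^{\ell+1}f_Q^\ell$, so Lemma~\ref{lem:add} gives the result.
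\end{proof}

\begin{proof}[Proof of Theorem~\ref{thrm:cover}]
Since the cover $H$ has type $\F_n$, we can choose $f_H$ to have finite coefficients in degrees up to $n$. By \eqref{eq:fQ} the same holds for $f_Q$, and $f_Q$ has no constant term. So only the terms with $\ell\le n$ in Proposition~\ref{prop:count} contribute in degrees up to $n$. All coefficients of $f_A$ are finite, so these contributions are finite. Thus $X$ is homotopy equivalent to a CW complex with finite $n$-skeleton. By Proposition~\ref{prop:aspherical}, a component of this complex is a classifying space for $\brV_d(G)$.
\end{proof}

\section{The braided R\"over group}\label{sec:roever}

In this section trees are binary, which frees the letter $d$ for its traditional use as a generator. Let $\zeta$ be the standard generator of $B_2\cong\Z$. The \emph{braided Grigorchuk group} $\brGrig\le\brAut(\tree_2)$ of \cite{SZ} is generated by the elements $a,b,c,d$ determined by
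\begin{equation}\label{eq:grig}
\psi(a)=\zeta(1,1),\qquad\psi(b)=(a,c),\qquad\psi(c)=(a^{-1},d),\qquad\psi(d)=(1,b).
\end{equation}

\begin{theorem}\label{thrm:roever}
The braided R\"over group $\brV_2(\brGrig)$ has type $\F_\infty$.
\end{theorem}

All we need is a good cover. The following is Grigorchuk's contraction argument \cite{Gri84}. It appears in \cite{SZ} for a different purpose, as a step toward showing that $\brGrig$ is not finitely presented.

\begin{lemma}\label{lem:grig_cover}
The group $\Z*\Z^2$ is an eventually faithful cover of $\brGrig$.
\end{lemma}

\begin{proof}
Let $Z\cong\Z^2$ be the abelian group with abstract generators $b,c,d$ and the relation $bcd=1$, and let $H=\langle a\rangle*Z$ with $\langle a\rangle\cong\Z$. The last three expressions in \eqref{eq:grig} lie in the abelian group $\langle a\rangle\times Z$ and have product $1$, so \eqref{eq:grig} defines a recursion $\psi$ on $H$. Iterating $\psi$ gives a homomorphism $q\colon H\to\brAut(\tree_2)$ that commutes with the recursions. It sends each generator to its namesake, so its image is $\brGrig$. If $h\in\ker q$, then $\psi(h)=(h_1,h_2)$ with trivial braid part and $h_1,h_2\in\ker q$.

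We show that repeated cloning kills each $h\in\ker q$, by induction on the number $\ell$ of syllables of $h$ in the free product. Since $\psi(a^i)=\zeta^i(1,1)$, the map $q$ is injective on $\langle a\rangle$. Since
\[
\psi(b^ic^j)=(a^{i-j},c^id^j)\quad\text{and}\quad\psi(c^id^j)=(a^{-i},d^ib^j),
\]
it is also injective on $Z$. So if $\ell\le1$ then $h=1$. Now let $\ell\ge2$. A syllable of $h$ from $Z$ contributes at most one syllable to each of $h_1$ and $h_2$, and a syllable from $\langle a\rangle$ contributes none. Hence $h_1$ and $h_2$ each have at most $\lceil\ell/2\rceil<\ell$ syllables. By induction repeated cloning kills both, and so it kills $h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thrm:roever}]
The wedge of a circle and a torus is a finite classifying space for $\Z*\Z^2$. By Lemma~\ref{lem:grig_cover}, Theorem~\ref{thrm:cover} therefore applies to $\brGrig$ for every $n$.
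\end{proof}

\begin{remark}
The proof gives explicit bounds. Here $f_H=1+3t+t^2$ and $f_A=2/(1-t)$, so the series $f_A/(1-f_Af_Q)$ of Proposition~\ref{prop:count} is a rational function. In particular, the braided R\"over group has a classifying space whose number of $j$-cells grows at most exponentially in $j$.
\end{remark}

\end{document}
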